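\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{On the inducibility of long paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-3em}
\begin{abstract}
The inducibility of a graph $H$ is the largest density of induced copies of $H$ that arbitrarily large graphs can have. We determine the inducibility of the path on $k$ vertices for all sufficiently large $k$. It equals $k!/((k+1)^{k-1}-1)$, so the construction given by Exoo in 1986 is optimal. Moreover, every extremal graph on at least $k^4$ vertices is a balanced blow-up of the $(k+1)$-cycle with extremal graphs inside its parts. The inducibility was not previously known for any path with more than three vertices, and for long paths the known bounds differed by a factor tending to $e^2/2$. The same formula follows for long directed paths, as conjectured by Choi, Lidick\'y and Pfender.
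\end{abstract}

\section{Introduction}

Given graphs $H$ and $G$, let $d(H;G)$ be the fraction of the $|H|$-element subsets of $V(G)$ that induce a copy of $H$. Which values can these densities take when $G$ is large? Huang, Linial, Naves, Peled and Sudakov \cite{HLNPS} attached to every finite list $\mathcal H$ of graphs the set $\Delta(\mathcal H)$ of all limits of the vectors $(d(H;G_n))_{H\in\mathcal H}$ with $|G_n|\to\infty$. They described two planar sets of this kind for graphs on three vertices, and Glebov et al.\ \cite{GGHHKV} treated the remaining pairs of 3-vertex graphs. For larger graphs the question is hard even when the list has one member. The largest point of $\Delta(H)$ is the \emph{inducibility}
\[
\ind(H)=\lim_{n\to\infty}\max_{|G|=n}d(H;G),
\]
which was introduced by Pippenger and Golumbic \cite{PG}.

The inducibility is understood for complete multipartite graphs \cite{BS}, for large blow-ups \cite{HHN}, for almost all graphs \cite{FHL,Yuster}, and for certain Cayley graphs and their large induced subgraphs \cite{FSW,KW}. Flag algebras have settled a number of small cases \cite{BHLP,six}. Sparse graphs have been more difficult. For the cycle $C_k$, Pippenger and Golumbic conjectured the value $k!/(k^k-k)$ and proved it up to a constant factor. This factor was lowered by Hefetz and Tyomkyn \cite{HT}, and then to $2$ by Kr\'al', Norin and Volec \cite{KNV}. For the $k$-vertex path $P_k$, no case with $k\ge4$ has been solved (see \cite{HT,FSW,six}). Paths differ from cycles in that the natural construction is not built from the graph itself.

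\begin{definition}
A graph is a \emph{blow-up} of $C_m$ with parts $V_i$, $i\in\Z_m$, if vertices of distinct parts $V_i$ and $V_j$ are adjacent exactly when $i-j=\pm1$. The edges inside the parts are arbitrary. The blow-up is \emph{balanced} if the sizes of the parts differ by at most one. Blow-ups of paths are defined in the same way.
\end{definition}

In a blow-up of $C_{k+1}$, any $k$ vertices from distinct parts induce a path. Repeating the construction inside every part gives the first of the following two bounds of Exoo \cite{Exoo} (see also \cite{EL}):
\begin{equation}\label{eq:exoo}
\frac{k!}{(k+1)^{k-1}-1}\le \ind(P_k)\le \frac{k!}{2(k-1)^{k-1}}.
\end{equation}
The ratio of the two sides tends to $e^2/2\approx3.69$. For $k=4$ the lower bound is not sharp, and the best known construction is due to Even-Zohar and Linial \cite{EL}. We show that for long paths it is sharp. Call a graph \emph{extremal} if no graph of the same order has more induced copies of $P_k$.

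\begin{theorem}\label{thm:main}
There is a constant $k_0$ such that for every $k\ge k_0$,
\[
\ind(P_k)=\frac{k!}{(k+1)^{k-1}-1}.
\]
Moreover, every extremal graph on at least $k^4$ vertices is a balanced blow-up of $C_{k+1}$ in which each part induces an extremal graph.
\end{theorem}

Choi, Lidick\'y and Pfender \cite{CLP} conjectured that the same formula gives the inducibility of the directed path $\vec P_k$ among oriented graphs.

\begin{corollary}\label{cor:directed}
For every $k\ge k_0$, the inducibility of $\vec P_k$ is $k!/((k+1)^{k-1}-1)$.
\end{corollary}

Most of the work goes into a stability theorem whose error terms do not depend on $k$. It says that a graph with nearly as many induced paths as the construction must close them up into cycles.

\begin{theorem}\label{thm:stab}
For every $\delta>0$ there are $\eps>0$ and $k_1$ with the following property. Let $k\ge k_1$, and let $G$ be a graph on $n\ge k^4$ vertices with $d(P_k;G)\ge(1-\eps)k!/(k+1)^{k-1}$. Then $G$ has disjoint vertex sets $V_0,\dots,V_k$ such that at least $(1-\delta)(n/(k+1))^{k+1}$ tuples in $V_0\times\dots\times V_k$ induce the cycle that visits these sets in order.
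\end{theorem}

The upper bound in \eqref{eq:exoo} is proved by growing a path one vertex at a time. The sets from which the vertices are chosen are disjoint, so the AM--GM inequality applies. This idea goes back to \cite{PG}, and we use it in the weighted form of \cite{KNV}. The bound would be attained if the vertices of a typical path had disjoint neighborhoods. In a blow-up of a cycle these neighborhoods overlap, which costs the factor $e^2/2$ in the first few steps. We have to show that the overlap cannot be avoided. Since the total loss is bounded and $k$ is large, almost every step in a nearly extremal graph is almost lossless. We deduce that few vertices offer a shortcut along a typical path, and then that almost every vertex is a twin of a vertex of the path.

Section \ref{sec:greedy} sets up the counting tools. Section \ref{sec:local} studies shortcuts and finds the structure of a blow-up around most vertices. In Section \ref{sec:global} we extend this structure to the whole graph and prove Theorem \ref{thm:stab}. Theorem \ref{thm:main} and its corollary are proved in Section \ref{sec:exact}, and the last section lists some questions that remain open.

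\section{Random greedy paths}\label{sec:greedy}

Throughout, $m=k+1$ and $G$ is a graph on a set $V$ of $n$ vertices. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. A \emph{path} is always an induced path, listed as a sequence of vertices, and $\cP_\ell$ is the set of paths with $\ell$ vertices. Every induced copy of $P_\ell$ thus gives two members of $\cP_\ell$.

Each vertex has weight $m/n$, and each $j$-tuple or $j$-element set of vertices has weight $(m/n)^j$. We denote total weight by $\mu$, and integrals are sums with respect to these weights. So $\mu(V)=m$, and the parts of a balanced blow-up of $C_m$ have weight about $1$. Put $\Lambda=\mu(\cP_k)$. A balanced blow-up of $C_m$ has $\Lambda\ge2m(1-m/n)^k$. To prove our theorems it is therefore enough to study an arbitrary sequence of graphs with
\begin{equation}\label{eq:setting}
k\to\infty,\qquad n\ge k^4,\qquad \Lambda\ge(2-o(1))m.
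\end{equation}
Every $o(\cdot)$ refers to this limit and is uniform over vertices and indices. The constants in $O(\cdot)$ are absolute unless they carry a subscript.

Let $\psi(s)=s-1-\ln s\ge0$. For positive $s_1,\dots,s_t$ we have
\begin{equation}\label{eq:amgm}
s_1\cdots s_t=\exp\Big(\sum_i s_i-t-\sum_i\psi(s_i)\Big).
\end{equation}
By convexity, for $0<\lambda\le1$,
\begin{equation}\label{eq:psi}
\psi(s)\ge\frac{\lambda|s-1|}4\ \text{ if }|s-1|\ge\lambda,\qquad\text{and so}\qquad |s-1|\le\lambda+\frac{4\psi(s)}\lambda\ \text{ for all }s>0.
\end{equation}

\begin{lemma}\label{lem:branch}
Consider a procedure that builds a sequence of vertices. Depending on the earlier steps, each step is either \emph{forced} and appends a determined vertex, or \emph{free} and chooses a vertex from a determined set. Let $\cF$ be a family of outcomes with $t$ free steps each, and let $\Pi(x)$ be the product of the weights of the $t$ sets used for $x$. Then $\sum_{x\in\cF}(m/n)^t/\Pi(x)\le1$. In particular, if the $t$ sets are always disjoint and of total weight at most $w$, then $|\cF|(m/n)^t\le e^{w-t}$.
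\end{lemma}

\begin{proof}
If the free choices are made uniformly at random, then $x$ has probability $(m/n)^t/\Pi(x)$. The second statement follows from \eqref{eq:amgm}.
\end{proof}

For a sequence $x=(x_1,\dots,x_\ell)$ of vertices, put
\[
D_0=\emptyset,\qquad D_i=N[x_1]\cup\dots\cup N[x_i],\qquad X_{i+1}=D_i\setminus D_{i-1}.
\]
The \emph{candidate sets} $X_2,X_3,\dots$ are disjoint. If $x_1,\dots,x_i$ is a path, then $X_{i+1}$ consists of the vertices that extend it, except that $X_2$ also contains $x_1$. For $v\in X_{i+1}$ we write $X^+(v)=N(v)\setminus D_i$. This is what $X_{i+2}$ would be if $x_{i+1}$ were $v$.

The \emph{greedy process} picks $x_1$ uniformly from $V$, and then each $x_i$ uniformly from $X_i$, as long as this set is nonempty. For $x\in\cP_\ell$, let $Q(x)$ be the probability that the process begins with $x$, and put
\[
U(x)=V\setminus D_{\ell-1},\qquad \Psi(x)=\mu(U(x))+\sum_{i=2}^{\ell}\psi(\mu(X_i)).
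\]
By \eqref{eq:amgm},
\begin{equation}\label{eq:master}
\mu(x)=m\,e^{m-\ell+1-\Psi(x)}Q(x),\qquad\text{and hence}\qquad\sum_{x\in\cP_\ell}\mu(x)e^{\Psi(x)}\le m\,e^{m-\ell+1}.
\end{equation}
In particular, $\Lambda\le e^2m$ for every graph.

We also grow paths from an arbitrary position $s$. Given $x_s$, the \emph{two-sided procedure} chooses $x_{s+1},\dots,x_k$ and then $x_{s-1},\dots,x_1$. It takes $x_{s\pm1}$ from $N[x_s]$. It takes any other vertex from the set of those neighbors of the relevant end that lie outside the closed neighborhoods of all other chosen vertices. These other sets are disjoint from each other and from $N[x_s]$.

When we count paths through $r$ prescribed vertices, we give each path the weight $(m/n)^{k-r}$ of its remaining vertices.

\begin{lemma}\label{lem:root}
Let $u_1,\dots,u_r$ be distinct vertices, where $r\le5$, and consider the paths in $\cP_k$ that contain all of them.
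\begin{enumerate}[(a)]
\item If $r\ge1$, then for each $s$ the paths with $x_s=u_1$ have weight $O(1)$. So all the paths together have weight $O(m)$.
\item Let $0\le r\le2$, let $L\le k$ tend to infinity, and fix disjoint sets of weight at most $2$ each. The paths whose first $L$ vertices all lie in the same one of these sets have weight $o(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the two-sided procedure. The prescribed neighbors of $u_1$ must occupy positions $s\pm1$, and can be placed there in at most two ways. Any other prescribed vertex must be chosen as soon as it is available, since it will not be available again. We make such steps forced, which leaves $k-r$ free steps. Let $d=\mu(N[u_1])$. At most two free steps use $N[u_1]$, and they contribute at most $\max(1,d^2)\le e^d$ to $\Pi$. The others contribute at most $e^{m-d-(k-r-2)}$. So $\Pi\le e^{r+3}$, and Lemma \ref{lem:branch} applies.

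(b) The vertex $x_1$ is either prescribed or chosen from $V$. Grow the path from $x_1$, forcing steps as before, and choose $x_2,\dots,x_L$ inside the given set that contains $x_1$. At least $L-3$ of these steps are free, and they use disjoint sets of total weight at most $2$. The later steps contribute at most $e^{L+3}$ to $\Pi$. The weight is therefore at most $(m+2)e^{L+3}(2/(L-3))^{L-3}=o(m)$.
\end{proof}

The next two lemmas are standard.

\begin{lemma}\label{lem:mart}
Let $\cF_1\subseteq\cF_2\subseteq\cdots$ be a finite filtration.
\begin{enumerate}[(a)]
\item If $Z_j\ge0$ are random variables with $\sum_jZ_j\le b$, then $Y=\sum_j\E[Z_j\mid\cF_j]$ satisfies $\E Y^2\le2b^2$.
\item If $A_j\in\cF_{j+1}$ are events with $\Pr(\bigcup_jA_j)\le\theta$, then for $0<\beta\le1$ the sum $\sum_j\Pr(A_j\mid\cF_j)$ is at least $\beta$ with probability at most $2\theta/\beta$.
\end{enumerate}
\end{lemma}

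\begin{proof}
(a) With $\pi_j=\E[Z_j\mid\cF_j]$ we have $\E Y^2\le2\sum_{j\le i}\E[\pi_j\pi_i]=2\sum_{j\le i}\E[\pi_jZ_i]\le2b\,\E Y\le2b^2$.

(b) Stop the sum at the first $j$ for which $A_j$ occurs. The stopped sum has expectation at most $\theta$, and it differs from the full sum with probability at most $\theta$. Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:prime}
In a blow-up of a path or a cycle, a path with at least four vertices either lies in one part or meets every part at most once.
\end{lemma}

\begin{proof}
Otherwise some part contains a set $M$ of at least two, but not all, vertices of the path. Some path vertex $u\notin M$ has a neighbor in $M$, so it is adjacent to all of $M$, and $|M|=2$. A fourth path vertex has a neighbor in $M$ as well. It is then adjacent to both vertices of $M$, which creates a 4-cycle.
\end{proof}

\section{Shortcuts and the local structure}\label{sec:local}

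In this section and the next we assume \eqref{eq:setting}. We first show that most of $G$ looks like a blow-up of a long path.

\begin{proposition}\label{prop:local}
There are $\gamma=o(1)$, disjoint sets $W_2,\dots,W_k$, and a set $V'\subseteq W_3\cup\dots\cup W_{k-1}$ with $\mu(V')\ge(1-\gamma)m$, such that the following hold.
\begin{enumerate}[(i)]
\item If $v\in V'\cap W_i$, then the weights of $W_{i-1},W_i,W_{i+1}$ are within $\gamma$ of $1$, and the non-neighbors of $v$ in $W_{i-1}\cup W_{i+1}$ have weight at most $\gamma$.
\item The edges inside $V'$ that join sets $W_i,W_j$ with $|i-j|\ge2$ have total weight at most $\gamma m$.
\end{enumerate}
\end{proposition}

The sets $W_i$ will be the candidate sets of a typical path. For the rest of this section, $x$ is uniformly distributed in $\cP_k$, and $\E$ refers to this distribution, not to the greedy process. Since $\Lambda\ge m$, Jensen's inequality and \eqref{eq:master} give $\E\Psi(x)\le2$. By \eqref{eq:psi} with $\lambda=k^{-1/2}$,
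\begin{equation}\label{eq:sizes}
\E\sum_{i=2}^k|\mu(X_i)-1|=O(\sqrt k).
\end{equation}

Let $p_i(v)=\Pr(x_i=v\mid x_1,\dots,x_{i-1})/\mu(v)$ be the conditional density of $x_i$. The vertices that are underused are collected in the set
\[
B=U(x)\cup\bigcup_{i=2}^k\{v\in X_i:\ p_i(v)<1/2\}.
\]
Note that $x_1\in B$.

\begin{lemma}\label{lem:poor}
$\E\mu(B)\le14$.
\end{lemma}

\begin{proof}
We have $\prod_ip_i(x_i)=1/\Lambda$, so $\sum_{i=1}^k\E\int p_i\ln p_i=-\ln\Lambda$. The first term is at least $-\ln m$, so the other terms sum to at most $0$. Also $\mu(U(x))+\sum_{i\ge2}\int_{X_i}(1-p_i)=m-(k-1)=2$. Adding these,
\[
\E\Big[\mu(U(x))+\sum_{i=2}^k\int_{X_i}(p_i\ln p_i-p_i+1)\Big]\le2.
\]
The integrand is nonnegative, and it is at least $1/7$ when $p_i\le1/2$.
\end{proof}

If the first and last neighbors of $v$ on $x$ are $x_a$ and $x_b$, we say that $v$ has \emph{span} $b-a$. A vertex of span at least $3$ is not on $x$, and it provides a shortcut. We treat long and short shortcuts separately.

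\begin{lemma}\label{lem:long}
For every integer $1\le R\le k$, the vertices of span at least $R$ have expected weight $O(k/\sqrt R)$.
\end{lemma}

\begin{proof}
Fix $2\le s\le k-1$, and let $X^s_{s+1},\dots,X^s_k$ be the candidate sets of the path $(x_s,\dots,x_k)$. Choose $x_s$ from $V$ and run the two-sided procedure. With $d=\mu(X^s_{s+1})=\mu(N[x_s])$, we get from \eqref{eq:amgm} that
\[
\Pi(x)\le m\,d^2e^{4-d}\exp\Big(-\sum_{i\ge s+2}\psi(\mu(X_i^s))\Big)=O(m)\exp\Big(-\frac12\sum_{i\ge s+1}\psi(\mu(X_i^s))\Big).
\]
Here we used $d^2e^{-d}=de^{-1-\psi(d)}$ and $d\le2+4\psi(d)$. Lemma \ref{lem:branch} and Jensen's inequality now give $\E\sum_{i>s}\psi(\mu(X^s_i))=O(1)$.

Let $t=\min(s+R,k)$ and $I_s=N[x_s]\cup\dots\cup N[x_{t-1}]$. The sets $X^s_i$ with $s<i\le t$ partition $I_s$, while the sets $X_i$ with $s<i\le t$ partition $I_s\setminus D_{s-1}$. By \eqref{eq:psi} with $\lambda=R^{-1/2}$,
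\[
\E\mu(I_s\cap D_{s-1})=\E\sum_{i=s+1}^t\big(\mu(X^s_i)-\mu(X_i)\big)=O(\sqrt R).
\]
A vertex of span at least $R$ with last neighbor $x_b$, $b<k$, belongs to $I_s\cap D_{s-1}$ for all $R$ values $b-R<s\le b$. Summing over $s$ shows that such vertices have expected weight $O(k/\sqrt R)$. Finally, by reversing the path, $\E\mu(N(x_k))\le\E\mu(X_2)=O(1)$.
\end{proof}

The next lemma is the main point of the section. Taking a shortcut produces a shorter path that leaves some nearby vertices undominated. By \eqref{eq:master}, a typical shorter path can afford this in only few places.

\begin{lemma}\label{lem:short}
The vertices of span at least $3$ have expected weight $o(k)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:long}, it suffices to treat the vertices of span exactly $b$ for each fixed $b\ge3$. Fix a large integer $L$ and put $\lambda=1/(10(b+L))$. We count the triples $(x,j,v)$ in which the first and last neighbors of $v$ on $x$ are $x_j$ and $x_{j+b}$. Note that $v\in X_{j+1}$. Call $(x,j)$ \emph{typical} if
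\begin{itemize}
\item $j+b+L+1\le k$, and $|\mu(X_i)-1|\le\lambda$ for $j+1\le i\le j+b+L+1$;
\item the vertices of span more than $L$ in $D_{j+b-1}\setminus D_j$ have weight at most $1/4$.
\end{itemize}
The first condition fails for $O_{b,L}(1+\Psi(x))$ values of $j$. Each vertex lies in $D_{j+b-1}\setminus D_j$ for fewer than $b$ values of $j$, so by Lemma \ref{lem:long} the second condition fails for $O(bk/\sqrt L)$ values of $j$ on average. As $\mu(X_{j+1})\le2+4\psi(\mu(X_{j+1}))$, the atypical pairs contribute $O(bk/\sqrt L)+O_{b,L}(1)$ to the expectation.

Given a triple with $(x,j)$ typical, form the path
\[
z=(x_1,\dots,x_j,v,x_{j+b},\dots,x_k)\in\cP_\ell,\qquad\ell=k-b+2.
\]
We write $X_i(z)$ and $D_i(z)$ for the sets belonging to $z$. We claim that one of the following holds:
\begin{enumerate}[(A)]
\item $\mu(X_i(z))>1+\lambda$ for some $j+2\le i\le j+L+3$;
\item $\mu\big((D_{j+b-1}\setminus D_j)\cap U(z)\big)\ge1/2$.
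\end{enumerate}
Suppose that (A) fails. Then $\mu(D_{j+L+2}(z)\setminus D_j)\le L+2.1$, whereas $\mu(D_{j+b+L}\setminus D_j)\ge L+b-0.1$. So $D_{j+b+L}\setminus D_{j+L+2}(z)$ has weight at least $0.8$. Since $z_{j+L+2}=x_{j+b+L}$, a vertex of this set lies in $D_{j+b-1}\setminus D_j$. If it is not in $U(z)$, then it has a neighbor $x_i$ with $i>j+b+L$, and its span on $x$ exceeds $L$. Such vertices have weight at most $1/4$, and (B) follows.

The triple is determined by $z$, $j$ and the \emph{detour} $y=(x_{j+1},\dots,x_{j+b-1})$, and $\mu(x)\mu(v)=\mu(z)\mu(y)$. By typicality, $\mu(y)$ is at most $2^b$ times the conditional probability that the greedy process continues from $z_1,\dots,z_j$ with $y$. In particular, for given $z$ and $j$ the detours have total weight at most $2^b$. For given $z$, alternative (A) holds for $O_{b,L}(\Psi(z))$ values of $j$. By \eqref{eq:master}, the triples satisfying (A) have total weight $O_{b,L}(m)$.

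For (B), let $\pi_j(u)$ be the conditional probability, given the first $j$ steps of the greedy process, that $u\in D_{j+b-1}\setminus D_j$. (The sets $D_i$ stay constant after the process stops.) For given $z$ and $j$, the detours satisfying (B) have weight at most $2^{b+1}\int_{U(z)}\pi_j$. Put $Y_z(u)=\sum_{j\le\ell}\pi_j(u)$, evaluated along $z$. Lemma \ref{lem:mart}(a) gives $\sum_zQ(z)Y_z(u)^2\le2b^2$ for every $u$. By \eqref{eq:master} and the Cauchy--Schwarz inequality,
\[
\sum_z\mu(z)\int_{U(z)}Y_z\le me^b\Big(\sum_zQ(z)e^{-2\Psi(z)}\mu(U(z))\Big)^{1/2}(2b^2m)^{1/2}=O_b(m^{3/2}),
\]
because $\mu(U(z))\le\Psi(z)$. So the triples satisfying (B) have total weight $O_b(m^{3/2})$.

Dividing by $\Lambda\ge m$, we see that the vertices of span $b$ have expected weight $O(bk/\sqrt L)+O_{b,L}(\sqrt k)$. Since $L$ is arbitrary, this is $o(k)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
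For $1\le j\le k-2$, let $X^\circ_{j+1}$ be the set of vertices of span at most $2$ in $X_{j+1}\setminus B$. By Lemmas \ref{lem:poor} and \ref{lem:short}, the vertices outside all of these sets have expected weight $o(k)$. We show that $X^+(v)$ is close to $X_{j+2}$ for most $v\in X^\circ_{j+1}$. Since $p_{j+1}\ge1/2$ on $X^\circ_{j+1}$, \eqref{eq:sizes} gives
\begin{equation}\label{eq:one}
\E\sum_j\int_{X^\circ_{j+1}}|\mu(X^+(v))-1|\,d\mu(v)\le2\,\E\sum_j|\mu(X_{j+2})-1|=o(k).
\end{equation}
For the same reason, the vertices $v\in X^\circ_{j+1}$ for which $X^+(v)$ contains a given vertex $u$ have weight at most $2\Pr(u\in X_{j+2}\mid x_1,\dots,x_j)$. Let $Y(u)$ be the sum of these conditional probabilities over $j$. Then $\E Y(u)^2\le2$ by Lemma \ref{lem:mart}(a). By the Cauchy--Schwarz inequality and Lemma \ref{lem:poor},
\begin{equation}\label{eq:two}
\E\sum_j\int_{X^\circ_{j+1}}\mu(X^+(v)\cap B)\,d\mu(v)\le2\,\E\int_BY\le2\sqrt{28m}=o(k).
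\end{equation}

Now let $v\in X^\circ_{j+1}$ and $u\in X^+(v)\setminus(B\cup X_{j+2})$. Then $u\in X_i$ and $p_i(u)\ge1/2$ for some $i\ge j+3$. Since $v$ has span at most $2$, the following event holds: $v$ lies in $X_{j+1}$ and has no neighbor among $x_{j+3},\dots,x_{i-1}$. This event depends only on $x_1,\dots,x_{i-1}$. Given these vertices, the neighbors $u\in X_i$ of $v$ with $p_i(u)\ge1/2$ have weight at most twice the probability that $x_i$ is adjacent to $v$. If that happens, then $v$ has span at least $3$, and $x_i$ is its first neighbor after $x_{j+2}$. For given $x$ and $v$ this holds for at most one pair $(j,i)$. Therefore, by Lemma \ref{lem:short},
\begin{equation}\label{eq:three}
\E\sum_j\int_{X^\circ_{j+1}}\mu\big(X^+(v)\setminus(B\cup X_{j+2})\big)\,d\mu(v)\le2\,\E\mu\{v:\ v\text{ has span at least }3\}=o(k).
\end{equation}

Fix a path $x$ for which $\mu(V\setminus\bigcup_jX^\circ_{j+1})$ and the sums on the left of \eqref{eq:sizes}--\eqref{eq:three} are all $o(k)$. Put $W_i=X_i$. By Markov's inequality there are $\gamma_0=o(1)$ and a set $V''\subseteq W_3\cup\dots\cup W_{k-1}$ of weight $m-o(k)$ with the following property. For $v\in V''\cap W_i$, the weights of $W_{i-1},W_i,W_{i+1}$ and $X^+(v)$ are within $\gamma_0$ of $1$, and $\mu(X^+(v)\setminus W_{i+1})\le\gamma_0$.

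The neighbors of such a $v$ in $W_{i+2}\cup\dots\cup W_k$ have weight at most $\gamma_0$, which gives (ii). Its non-neighbors in $W_{i+1}$ have weight at most $3\gamma_0$. Consequently the non-adjacent pairs $(u,v)$ with $u\in W_{i-1}$ and $v\in V''\cap W_i$ for some $i$ have total weight at most $3\gamma_0m+2\mu(V\setminus V'')=o(k)$. By Markov's inequality again, we obtain (i) after deleting a set of weight $o(k)$ from $V''$.
\end{proof}

\section{The global structure}\label{sec:global}

Proposition \ref{prop:local} says nothing about a set of weight $o(k)$, which could still contain many steps of a path. However, it will give us an initial segment from which the greedy process loses only a factor $1+o(1)$ in total. We first show that such a process is rigid from beginning to end.

Fix a path $(x_1,x_2,x_3)$, and run the greedy process from this start up to step $k$. For a run that reaches step $k$, put
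\[
\Psi'(x)=\mu(U(x))+\sum_{i=4}^k\psi(\mu(X_i)).
\]
By \eqref{eq:amgm}, the probability of this run is
\begin{equation}\label{eq:run}
(m/n)^{k-3}\exp\big(\Psi'(x)+\mu(D_2)-4\big).
\end{equation}
Given $\eps>0$ and a set $T\subseteq V\setminus D_2$, call a run \emph{successful} if it reaches step $k$, it has $\Psi'\le\eps$, and $x_k$ is its only vertex in $T$.

\begin{proposition}\label{prop:rigid}
Suppose that $\eps=o(1)$ and that the run is successful with probability at least $1-\eps$. Then there are disjoint sets $V_4,\dots,V_k\subseteq V\setminus D_2$, with $V_4\subseteq X_4$ and $V_k=T$, such that with probability $1-o(1)$ we have $x_i\in V_i$ for all $4\le i\le k$.
\end{proposition}

Put $\eta=\sqrt\eps$. By \eqref{eq:psi}, the sets $X_4,\dots,X_k$ of a successful run have weights within $2\eta$ of $1$. Call an initial segment $\sigma=(x_1,\dots,x_j)$, $3\le j\le k$, \emph{good} if the conditional probability of success given $\sigma$ is at least $1-\eta$. The conditional probability of failure is a nonnegative martingale. So with probability at least $1-\eta$, all initial segments of the run are good. The next lemma shows that it hardly matters which good step is taken.

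\begin{lemma}\label{lem:nojump}
Let $3\le j\le k-2$, and suppose that $\sigma=(x_1,\dots,x_j)$ and its extension $\sigma v$ are both good. Then $\mu(X^+(v')\triangle X^+(v))=o(1)$ for all $v'\in X_{j+1}$ outside a set of weight $o(1)$.
\end{lemma}

\begin{proof}
Let $S$ be the set of $v'\in X_{j+1}$ with $|\mu(X^+(v'))-1|\le2\eta$. Choosing any other vertex rules out success, so $\mu(X_{j+1}\setminus S)\le2\eta$. Continue the process from $\sigma v$. Let $\theta(v')$ be the probability that the run is successful and $v'$ has a neighbor among $x_{j+3},\dots,x_k$. We first prove that
\begin{equation}\label{eq:theta}
\int_S\theta\,d\mu=O(\eta).
\end{equation}
For such a run and $v'\in S$, let $x_b$ be the last neighbor of $v'$. Put $y=(x_b,\dots,x_k)$ and $q=k-b+1$. Then $z=(\sigma,v',y)$ is a path that reaches $T$ before step $k$, so every run that begins with $z$ fails. Since $y$ meets $T$ only in its last vertex, no such $z$ is an initial segment of another. Writing $Q(z\mid\sigma)$ for the probability that the process continues from $\sigma$ along $z$, we get $\sum_zQ(z\mid\sigma)\le\eta$.

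Fix $z$, and hence $v'$, $y$ and $b$. Let $h=\mu(V\setminus D_j)$, and let $w$ be the weight of the vertices outside $D_j$ that have a neighbor in $y$. Along $z$, the $q$ candidate sets for the vertices of $y$ are disjoint and have total weight at most $\mu(X^+(v'))+w\le2+w$. Hence
\[
Q(z\mid\sigma)\ge\tfrac12\,\mu(v')\mu(y)\,e^{q-w-2}.
\]
On the other hand, by \eqref{eq:amgm}, a successful run from $\sigma v$ has probability at most $(m/n)^{k-j-1}e^{k-j-1-h+\eps}$. In a successful run that ends with $y$, the vertices $x_{j+2},\dots,x_{b-2}$ have no neighbor in $y$. So they can be chosen from disjoint sets of total weight at most $h-w$, and then $x_{b-1}$ from a set of weight at most $2$. By Lemma \ref{lem:branch}, the possible tuples $(x_{j+2},\dots,x_{b-1})$ have weight at most $2e^{h-w-(b-j-3)}$. The probability that the run from $\sigma v$ is successful and ends with $y$ is thus at most
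\[
2\mu(y)e^{q+1-w+\eps}\le4e^4\,Q(z\mid\sigma)/\mu(v').
\]
Multiplying by $\mu(v')$ and summing over $z$ proves \eqref{eq:theta}.

It follows that $\theta(v')\le\sqrt\eta$ for all $v'\in S$ outside a set of weight $O(\sqrt\eta)$. For such a $v'$, let $R=X^+(v')\setminus X^+(v)$. The run from $\sigma v$ can pick a vertex of $R$ only at a step $i\ge j+3$, so it does so with probability at most $\theta(v')+\eta\le2\sqrt\eta$. By Lemma \ref{lem:mart}(b), with probability at least $1-4\eta^{1/4}$ we have
\[
\sum_{i\ge j+2}\frac{\mu(X_i\cap R)}{\mu(X_i)}<\eta^{1/4}.
\]
In particular, some successful run has this property. For a successful run the sum is at least $(\mu(R)-\eps)/2$, so $\mu(R)=o(1)$. The lemma follows, as $X^+(v)$ and $X^+(v')$ both have weight $1+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Along a given run, call $v\in X_i$ \emph{good} if $(x_1,\dots,x_{i-1},v)$ is good, and \emph{bad} otherwise. By Lemma \ref{lem:nojump} there is $\gamma=o(1)$, with $\gamma\ge2\sqrt\eta$, for which the following holds whenever $(x_1,\dots,x_{i-1})$ is good and $4\le i<k$:
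\begin{equation}\label{eq:close}
\mu(X^+(v)\triangle X^+(v'))\le\gamma\qquad\text{for all good }v,v'\in X_i.
\end{equation}
Call a run \emph{regular} if it is successful, all its initial segments are good, and the bad vertices in $X_4,\dots,X_k$ have total weight at most $\gamma$. A bad vertex is picked with probability at most $\eta$. So by Lemma \ref{lem:mart}(b) with $\beta=\sqrt\eta$, the run is regular with probability $1-o(1)$.

Fix one regular run as a reference, and let $C_i$ be the set of good vertices in its $i$th candidate set, $4\le i\le k$. These sets are disjoint and avoid $D_2$. We have $\mu(C_i)\ge1-2\gamma$ and $C_k\subseteq T$. By \eqref{eq:close}, each vertex of $C_i$ with $i<k$ is adjacent to all of $C_{i+1}$ except for weight $\gamma$. We claim that every regular run satisfies, for $4\le i\le k$,
\begin{enumerate}
\item[$(a_i)$] $\mu(C_i\setminus X_i)\le3\gamma$;
\item[$(b_i)$] no good vertex of $X_i$ belongs to a set $C_s$ with $s>i$.
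\end{enumerate}
Statement $(a_4)$ holds because $X_4$ is the same for all runs, and $(b_k)$ is vacuous. Let $i<k$, and assume $(a_i)$ as well as $(b_t)$ for all $t<i$. Then $\mu(X_i\setminus C_i)=O(\gamma)$, so for every $s>i$ the set $D_{i-1}=D_2\cup X_4\cup\dots\cup X_i$ meets $C_s$ in weight $O(\gamma)$. It follows that
\[
\mu(C_{s+1}\setminus X^+(v))=O(\gamma)\qquad\text{whenever }v\in X_i\cap C_s\text{ and }i\le s<k.
\]
By $(a_i)$ there is a good vertex $v_0\in X_i\cap C_i$. If some $v\in X_i\cap C_s$ with $i<s<k$ were good, then by \eqref{eq:close} the set $X^+(v_0)$ would contain almost all of both $C_{i+1}$ and $C_{s+1}$. This is impossible, as its weight is $1+o(1)$. A vertex of $X_i\cap C_k$ lies in $T$, so it is not good either. This proves $(b_i)$.

We now know that $D_{i-1}\cap C_{i+1}$ consists of bad vertices, so it has weight at most $\gamma$. Hence $\mu(C_{i+1}\setminus X^+(v_0))\le2\gamma$. Since $X_{i+1}=X^+(x_i)$, \eqref{eq:close} gives $(a_{i+1})$, and the claim follows by induction.

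Put $V_k=T$. For $4\le i<k$, let $V_i$ be the set of vertices $v\notin D_2\cup T$ for which $i+1$ is the largest index $s$ with $\mu(N(v)\cap C_s)\ge1/2$, and replace $V_4$ by $V_4\cap X_4$. These sets are disjoint. Consider a regular run and $4\le i<k$. By $(a_{i+1})$, the vertex $x_i$ is adjacent to almost all of $C_{i+1}$. For $s>i+1$, the set $N(x_i)\cap C_s\subseteq D_i\cap C_s$ consists of bad vertices, so it has weight at most $\gamma$. Thus $x_i\in V_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
If the theorem were false, there would be a sequence of counterexamples satisfying \eqref{eq:setting}. So it suffices to find, under \eqref{eq:setting}, disjoint sets $V_0,\dots,V_k$ for which the tuples that induce the cycle have weight at least $1-o(1)$. Take $\gamma$, $W_i$ and $V'$ from Proposition \ref{prop:local}.

\medskip\noindent\emph{Step 1: the beginning of a path.}
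A \emph{start} is a path $(x_1,x_2,x_3)$ in $V'$ whose vertices lie in $W_i,W_{i+1},W_{i+2}$ or in $W_i,W_{i-1},W_{i-2}$, in this order, for some $i$. The pairs in $V'$ whose adjacency disagrees with a blow-up of a path with parts $W_i$ have weight $O(\gamma m)$. Choose $L\le k$ with $L\to\infty$ and $L\gamma\to0$. By Lemma \ref{lem:root}, all paths in $\cP_k$ outside a family of weight $o(m)$ have the following property: their first $L$ vertices lie in $V'$, contain no such pair, and are not all in the same $W_i$. By Lemma \ref{lem:prime}, these paths begin with a start.

Each vertex of $V'$ begins starts of weight at most $(1+\gamma)^2$ in each of the two directions. For a start in $W_i\times W_{i+1}\times W_{i+2}$, the set $D_2$ contains all of $W_{i-1}\cup\dots\cup W_{i+2}$ except for weight $2\gamma$, and similarly in the other direction. By \eqref{eq:run}, the extensions of a start to $\cP_k$ have weight at most $e^{4-\mu(D_2)}\le1+o(1)$.

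Compare this with $\Lambda\ge(2-o(1))m$. We find $\gamma'=o(1)$ such that the starts whose extensions have weight at least $1-\gamma'$ have total weight $(2-o(1))m$. Call these starts \emph{tight}. A tight start has $\mu(D_2)\le4+o(1)$, so $D_2$ differs from the union of the four sets above by weight $o(1)$.

Call a vertex \emph{clean} if it begins tight starts in both directions. The vertices that are not clean have weight $o(m)$. The neighbors of a clean vertex of $W_i$ outside $W_{i-1}\cup W_i\cup W_{i+1}$ have weight $o(1)$. By averaging, there are eight consecutive sets $W_i$ of weight $1+o(1)$ in which all vertices except for weight $o(1)$ are clean. Shift the indices so that these are $W_{-3},\dots,W_4$, and fix a tight start in $W_1\times W_2\times W_3$.

Run the greedy process from this start. The probabilities \eqref{eq:run} sum to at most $1$, the extensions have weight at least $1-o(1)$, and $\mu(D_2)=4+o(1)$. So for some $\eps=o(1)$, the run reaches step $k$ and has $\Psi'\le\eps$ with probability $1-o(1)$. Call such runs \emph{efficient}. Each of them has probability $(1+o(1))(m/n)^{k-3}$. In particular $\mu(X_4)=1+o(1)$. Since $x_3$ is adjacent to almost all of $W_4$, it follows that $\mu(X_4\triangle W_4)=o(1)$.

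\medskip\noindent\emph{Step 2: the end of a path.}
Let $T$ be the set of clean vertices in $W_{-1}\setminus D_2$, so $\mu(T)=1+o(1)$. Consider any set of vertices, or of pairs, that lie outside the start and have weight $o(1)$. By Lemma \ref{lem:root}(a) with $r\le5$, the probability that the run is efficient and contains a member of this set is $o(1)$. So with probability $1-o(1)$ the run is efficient, $x_4\in W_4$, and the path $x_4,\dots,x_k$
\begin{itemize}
\item avoids $W_0$, and contains only clean vertices of $W_{-3}\cup W_{-2}\cup W_{-1}$;
\item has no edge from $W_i$ to the outside of $W_{i-1}\cup W_i\cup W_{i+1}$, for $i=-2,-1$.
\end{itemize}
Suppose that such a run has $x_i\in T$, and let $x_t$ be its first vertex in $W_{-2}\cup W_{-1}$. Then $x_{t-1}\in W_{-3}$ and $x_t\in W_{-2}$. So $t<i$, and $D_t$ contains almost all of $W_{-2}\cup W_{-1}\cup W_0$. Since $x_i$ is clean, $\mu(N(x_i)\setminus D_{i-1})=o(1)$. In an efficient run this is possible only for $i=k$.

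Thus the process visits $T$ before step $k$ with probability $o(1)$. By Lemma \ref{lem:mart}(b), with probability $1-o(1)$ the sets $X_i$ with $i<k$ cover only weight $o(1)$ of $T$. In an efficient run, $X_k$ then differs from $T$ by weight $o(1)$. Therefore $x_k\in T$ with probability $1-o(1)$. After increasing $\eps$, the hypothesis of Proposition \ref{prop:rigid} holds.

\medskip\noindent\emph{Step 3: closing the cycle.}
Let $V_4,\dots,V_k$ be given by Proposition \ref{prop:rigid}. The paths in $V_4\times\dots\times V_k$ have weight at least $1-o(1)$, and $\sum_{i\ge4}\mu(V_i)\le k-3+o(1)$. By \eqref{eq:amgm}, the product of the weights $\mu(V_i)$, $i\ge 4$, is $1+o(1)$, and so is each factor. Hence a random tuple from $V_4\times\dots\times V_k$ is a path with probability $1-o(1)$. Moreover, $V_4$ and $V_k$ differ from $W_4$ and $W_{-1}$ by weight $o(1)$.

For $0\le i\le3$, let $V_i$ be the set of clean vertices in $W_i\cap D_2$. It has weight $1+o(1)$. Up to weight $o(1)$, the neighbors of each of its vertices outside $V_i$ are exactly the vertices of $V_{i-1}\cup V_{i+1}$, where $V_{-1}=V_k$. So a random tuple from $V_0\times\dots\times V_k$ induces the required cycle with probability $1-o(1)$.
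\end{proof}

\section{Extremal graphs}\label{sec:exact}

We now prove Theorem \ref{thm:main}. The passage from stability to an exact structure follows a familiar plan, used for instance in \cite{BHLP}: first classify the vertices by symmetrization, and then correct single pairs.

Let $G$ be extremal, with $k\to\infty$ and $n\ge k^4$. Then \eqref{eq:setting} holds, and Theorem \ref{thm:stab} gives disjoint \emph{parts} $V_i$, $i\in\Z_m$, for which the tuples that induce the cycle have weight $1-o(1)$. By \eqref{eq:amgm},
\begin{equation}\label{eq:parts}
\mu\Big(V\setminus\bigcup_iV_i\Big)=o(1),\qquad\mu(V_i)=1+o(1),\qquad\prod_i\mu(V_i)=1+o(1).
\end{equation}
A pair of vertices from distinct parts is \emph{wrong} if its adjacency differs from that in a blow-up of $C_m$. Its two vertices are then \emph{wrong partners}. A \emph{random transversal} consists of one uniformly random vertex from each part, chosen independently. It contains a wrong pair with probability $o(1)$.

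\begin{lemma}\label{lem:Z}
There is a set $Z\supseteq V\setminus\bigcup_iV_i$ of weight $o(1)$ such that the wrong pairs avoiding $Z$ have total weight $o(1)$, and the wrong partners of any vertex outside $Z$ have weight at most $1/2+o(1)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a maximal set of wrong pairs in which the partners of every vertex have weight at most $1/2$. Let $\xi$ count the pairs of $\Gamma$ in a random transversal. Then $\E\xi=(1+o(1))\mu(\Gamma)$. Separating equal, intersecting and disjoint pairs gives $\E\xi^2\le3\E\xi+(\E\xi)^2$. Hence $\E\xi/(3+\E\xi)\le\Pr(\xi>0)=o(1)$, and so $\mu(\Gamma)=o(1)$. Let $Z$ consist of $V\setminus\bigcup_iV_i$ and the vertices whose partners in $\Gamma$ have weight at least $1/3$. Then $\mu(Z)=o(1)$, and by maximality every wrong pair avoiding $Z$ belongs to $\Gamma$.
\end{proof}

Say that a path $x\in\cP_k$ is \emph{straight at $w$} if $w$ is an inner vertex of $x$, and the other vertices of $x$ lie in distinct parts and contain no wrong pair.

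\begin{lemma}\label{lem:straight}
Prescribe a vertex $w$ and at most one further vertex. Consider the paths $x\in\cP_k$ through the prescribed vertices for which $x-w$ lies in $\bigcup_iV_i$ and contains no wrong pair. Those that are not straight at $w$ have weight $o(m)$.
\end{lemma}

\begin{proof}
Let $L=\lceil\sqrt k\rceil$. By Lemma \ref{lem:root}, we may discard the paths in which $w$ is among the first or last $L$ vertices, and those whose first or last $L$ vertices lie in a single part. For any other path, Lemma \ref{lem:prime} shows that each of the two components of $x-w$ meets every part at most once. If the two components had vertices $a$ and $a'$ in the same part, then a neighbor of $a$ in its component would be adjacent to $a'$, which is impossible.
\end{proof}

A straight path misses exactly two parts. For $S\subseteq\Z_m$, call a pair $\{p,q\}$ \emph{admissible} if deleting $p$ and $q$ from the cycle $\Z_m$ leaves two arcs, and $S\setminus\{p,q\}$ consists of one end of each arc. Let $\nu(S)$ be the number of admissible pairs. Call $S$ a \emph{twin set with center $p$} if it equals $\{p-1,p+1\}$ or $\{p-1,p,p+1\}$. If $\{p,q\}$ is admissible, then $|S|\le4$. If in addition $q$ is at distance at least $2$ from $S$, then $S$ is a twin set with center $p$. At most $12$ points are within distance $1$ of a set of size at most $4$, so
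\begin{equation}\label{eq:nu}
\nu(S)\le66+m\ \text{ for twin sets},\qquad\nu(S)\le66\ \text{ for all other sets}.
\end{equation}

\begin{lemma}\label{lem:classify}
The vertices of $Z$ can be redistributed among the parts so that the parts cover $V$ and still satisfy \eqref{eq:parts}, the wrong partners of every vertex have weight $o(1)$, and all wrong pairs together have weight $o(1)$.
\end{lemma}

\begin{proof}
By averaging, the paths through some vertex $u$ have weight at least $k\Lambda/m\ge(2-o(1))k$. Let $w$ be any other vertex. By Lemma \ref{lem:root}, the paths through $u$ that also contain $w$ account for only $O(m^2/n)=o(1)$ of this weight. Replacing $w$ by a copy of $u$ cannot increase the number of paths. So the paths through every vertex $w$ have weight at least $(2-o(1))k$.

By Lemmas \ref{lem:root} and \ref{lem:Z}, the paths through $w$ that contain another vertex of $Z$, or a wrong pair avoiding $Z\cup\{w\}$, have weight $o(m)$. By Lemma \ref{lem:straight}, the paths that are straight at $w$ therefore have weight at least $(2-o(1))m$. Let $S$ be the set of indices $i$ for which the $i$th vertex of a random transversal is adjacent to $w$. By \eqref{eq:parts}, the straight paths have weight at most $(2+o(1))\E\nu(S)$. So \eqref{eq:nu} shows that $S$ is a twin set with probability $1-o(1)$.

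The events $i\in S$ are independent. Let $S'$ be an independent copy of $S$, and form $S''$ by taking each coordinate from $S$ or from $S'$ according to a fair coin. Then $S''$ is distributed as $S$. Suppose that $S$ and $S'$ are twin sets with different centers. Then $S\triangle S'$ has at most six elements, including some $r$ other than the center of $S$. With conditional probability at least $2^{-6}$ we have $S''=S\triangle\{r\}$, which is not a twin set. Hence the centers differ with probability $o(1)$, and some $p=p(w)$ is the center of $S$ with probability $1-o(1)$.

For $i\ne p$, let $f_i$ be the fraction of $V_i$ that would be wrong partners of $w$ if $w$ were placed in $V_p$. Then $\prod_{i\ne p}(1-f_i)=1-o(1)$, so $\sum_if_i=o(1)$. If $w\notin Z$, then $w$ already lies in $V_p$. Indeed, otherwise almost all of $V_{p-1}$ or of $V_{p+1}$ would be wrong partners of $w$, contrary to Lemma \ref{lem:Z}. Now move each $w\in Z$ to $V_{p(w)}$. Since $\mu(Z)=o(1)$, all the stated properties hold.
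\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the partition from Lemma \ref{lem:classify}. Suppose that $u\in V_p$ and $v\in V_q$ form a wrong pair, and consider the paths through $u$ and $v$. By Lemma \ref{lem:root} with $r=3$ and $r=4$, those that contain a second wrong pair have weight $o(m)$. By Lemma \ref{lem:straight}, the others are straight at $u$, again up to weight $o(m)$. For such a straight path, the two missing parts form an admissible pair for $S=\{p-1,p+1\}\triangle\{q\}$ or for $S\cup\{p\}$. Neither of these is a twin set. By \eqref{eq:nu} and \eqref{eq:parts}, these straight paths have weight $O(1)$. In total, the paths through $u$ and $v$ have weight $o(m)$.

Now switch the adjacency of $u$ and $v$. Omit any one of the other $m-2$ parts, and choose a random vertex from each remaining part other than $V_p$ and $V_q$. With probability $1-o(1)$, these vertices together with $u$ and $v$ contain no wrong pair, and so induce $P_k$. The paths through $u$ and $v$ now have weight at least $(2-o(1))m$, and no other path is affected. This contradicts extremality. Hence, for large $k$, there is no wrong pair and $G$ is a blow-up of $C_m$.

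Let $n_i=|V_i|$, let $f(n)$ be the maximum number of induced copies of $P_k$ in an $n$-vertex graph, and let $e_j$ denote the $j$th elementary symmetric polynomial. By Lemma \ref{lem:prime}, every part induces an extremal graph and
\begin{equation}\label{eq:rec}
f(n)=e_k(n_0,\dots,n_k)+\sum_if(n_i).
\end{equation}

We show next that the parts are balanced. All their sizes lie between $n/(2m)$ and $2n/m$. Suppose that two of them have sizes $a\ge b+2$, and change these sizes to $a-1$ and $b+1$. The first term in \eqref{eq:rec} increases by at least $(a-b-1)(n/(2m))^{k-2}$. Deleting a vertex that lies in the fewest copies gives $f(a-1)\ge(1-k/a)f(a)$. Duplicating a vertex that lies in the most copies gives $f(b+1)\ge(1+k/b)f(b)$. The density $\rho_t=f(t)/\binom tk$ is non-increasing in $t$. The bound $\Lambda\le e^2m$, applied to a graph on $b\ge k^4/(2m)$ vertices, gives $\rho_b\le4\,k!\,m^{1-k}$. So the sum in \eqref{eq:rec} decreases by at most
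\[
\rho_a\binom{a-1}{k-1}-\rho_b\binom{b-1}{k-1}\le\rho_b(a-b)\frac{a^{k-2}}{(k-2)!}\le8k^2m^{1-k}(a-b-1)\Big(\frac{2n}m\Big)^{k-2}.
\]
For large $k$ this is less than the increase, a contradiction. This proves the structural statement for all $k$ beyond some constant $k_0$.

Finally, fix $k\ge k_0$ and let $n\to\infty$. By \eqref{eq:rec}, the limit $c=\lim f(n)/n^k$ satisfies $c=m^{1-k}+m^{1-k}c$. Therefore $\ind(P_k)=k!\,c=k!/(m^{k-1}-1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:directed}]
An induced directed path in an oriented graph is an induced path in the underlying graph, which gives the upper bound. For the lower bound, take the iterated balanced blow-up of $C_{k+1}$ and, at every level, orient all edges from $V_i$ to $V_{i+1}$. By Lemma \ref{lem:prime}, every induced copy of $P_k$ is then directed.
\end{proof}

\section{Concluding remarks}

We have determined the largest density of a long induced path, together with the structure of the large graphs that attain it. Our proof does not reach short paths, and we have not estimated $k_0$. Some restriction on $k$ is necessary: for $k=4$ the formula gives $6/31\approx0.1935$, while $\ind(P_4)\ge1173/5824\approx0.2014$ by \cite{EL}. For $k=6$ it gives about $0.04284$, and the numerical upper bound reported in \cite{six} is about $0.04324$. What is the smallest $k$ from which the formula holds? One may also ask whether, for large $k$, the recursion \eqref{eq:rec} with balanced parts gives the exact maximum for $k<n<k^4$ as well.

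The argument uses the fact that a path can be grown from disjoint candidate sets, with only a bounded total loss in the AM--GM inequality. It would be interesting to see what happens for long subdivisions of a fixed tree, where a bounded number of branch vertices enter. In the spirit of \cite{HLNPS}, a further step would be to describe the planar set $\Delta(P_k,P_\ell)$ for two long paths.

\end{document}
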